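\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=1in,vmargin=1.2in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sd}{\mathcal S^{\dagger}}
\newcommand{\Sdp}{\mathcal S'^{\dagger}}
\newcommand{\Gd}{\Gamma^{\dagger,\infty}_{A_p,\rho}}
\newcommand{\Gs}{\Gamma^{*,\infty}_{A_p,\rho}}
\newcommand{\Gt}{\widetilde\Gamma}
\newcommand{\oA}{\overline A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ta}{\mathsf T}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
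\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Complex powers of infinite order operators]{Complex powers of infinite order hypoelliptic operators: all exponents, the sharp range and the optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that all complex powers of a non-negative hypoelliptic operator of infinite order, including the imaginary and the negative ones, are hypoelliptic pseudodifferential operators modulo ultrasmoothing operators. No sector condition is imposed on the symbol, and the operator has a bounded $H^\infty$-calculus of optimal angle. For symbols of Shubin type $\rho$, Gevrey order $s$ and growth $\exp(m|w|^{1/\sigma})$, $1<s\leq\sigma$, this holds throughout the class if and only if $\rho\geq(s-1)/(2\sigma)$. The remainder lies in the Gelfand--Shilov class of order $s$. This order is optimal when $\rho<1$, and no remainder is needed when $\rho=1$.
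\end{abstract}
\maketitle

\section{Introduction}

The description of complex powers as pseudodifferential operators goes back to Seeley \cite{Seeley}; hypoelliptic systems were treated by Kumano-go and Tsutsumi \cite{KT}. In the Weyl--H\"ormander calculus, Buzano and Nicola \cite{BN} described the powers of non-negative hypoelliptic operators. Bilyj, Schrohe and Seiler \cite{BSS} obtained a bounded $H^\infty$-calculus for invertible operators whose symbols avoid a sector and a neighbourhood of the origin. All these results concern symbols of polynomial growth.

For operators of infinite order, the strongest result known to us is that of Pilipovi\'c and Prangoski \cite[Theorem 6.1]{PP}. It is set in the Shubin type classes $\Gs$ of \cite{P}, where a sequence $A_p$ measures the regularity of the symbols, a sequence $M_p$ measures their growth, and $A_p\subset M_p^\rho$. Let $a$ be a scalar hypoelliptic symbol such that
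\begin{itemize}
\item[$(I)$] $\mathrm{Re}\,a\geq -C|\mathrm{Im}\,a|$ outside a compact set;
\item[$(II)$] the closure $\oA$ of $a^w$ in $L^2(\RR^d)$ is non-negative.
\end{itemize}
Their theorem states that, for $z$ in a strip $0<\mathrm{Re}\,z\leq t$, the power $\oA^z$ is a hypoelliptic pseudodifferential operator plus an operator with kernel in the Gelfand--Shilov space defined by $M_p$. The bounds grow like $e^{\pi|\mathrm{Im}\,z|}$, up to a power of $|z|$, and blow up at the imaginary axis. The calculus was later applied to spectral asymptotics and index theory \cite{PPV1,PPV2}. Parametrices in related ultradifferentiable classes are constructed in \cite{As,CoT}.

Our main result, Theorem \ref{main}, improves \cite[Theorem 6.1]{PP} in the following ways.
\begin{enumerate}
\item \emph{Hypothesis $(I)$ is removed.} We show that it follows from $(II)$.
\item \emph{All $z\in\CC$ are covered}, even if $a$ decays and $0$ lies in the essential spectrum. The symbol and the remainder are entire in $z$. In the bounds, $\pi$ is replaced by any number larger than the angle of sectoriality of $\oA$. In fact we describe $f(\oA)$ for every holomorphic $f$ of polynomial growth at $0$ and $\infty$, and obtain a bounded $H^\infty$-calculus.
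\item \emph{The range of parameters is sharp.} For $A_p=p!^s$ and $M_p=p!^\sigma$, $1<s\leq\sigma$, the requirement $\rho\geq s/\sigma$ of \cite{PP} becomes $\rho\geq(s-1)/(2\sigma)$. For every smaller $\rho$ the conclusion fails, already for the square root (Theorem \ref{range}). The new range contains $e^{\pm\jp w^\kappa}$ for all $\kappa<1$, whereas the old one forces $\kappa<1/2$.
\item \emph{The remainder is optimal.} Its kernel lies in the Gelfand--Shilov space defined by $A_p$ instead of $M_p$. If $\rho=1$ it can be dropped altogether. If $\rho<1$ and $A_p=p!^s$, the order $s$ cannot be lowered (Theorem \ref{remainder}).
\end{enumerate}
We also allow matrix valued symbols which are elliptic with respect to a scalar weight. An extension to systems was proposed in \cite{PP}.

The proof in \cite{PP} sums formal series with cut-off functions, and this is where $A_p\subset M_p^\rho$ is needed. We do not sum formal series. We invert the symbol exactly on each dyadic shell, in Sj\"ostrand's algebra \cite{Sj}, and glue the inverses together. The asymptotic expansion is recovered as a Taylor series in Planck's constant. Exact products and inverses of Gevrey symbols in translation invariant classes were studied in \cite{CaT,ACT,HLSZ}; we prove here the versions that we need. The passage from a parametrix to the resolvent follows \cite{BN,PP}. Testing the resolvent on wave packets is in the spirit of Agmon \cite{Ag}, and the case $\rho=1$ uses commutators in the manner of Beals \cite{Be}.

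The article is organised as follows. Sections \ref{s2} and \ref{s3} fix the notation and the symbol classes. Section \ref{s4} contains the calculus, and Section \ref{s5} treats realisations on $L^2(\RR^d)$. The main theorem is stated and proved in Section \ref{s6}. Section \ref{s7} gives the two counterexamples.

\section{Preliminaries}\label{s2}

We write $w=(x,\xi)\in\RR^{2d}$, $\jp w=(1+|w|^2)^{1/2}$ and $D=-i\partial$. Symbols take values in the complex matrices of a fixed size $d'\times d'$, with the operator norm $|\cdot|$. They act on $\CC^{d'}$-valued functions; we omit $d'$ from the notation.

Throughout, $0<\rho\leq1$, and $A_p$ is a positive sequence with $A_0=A_1=1$ such that, as in \cite{PP},
\[
A_{p+q}\leq c_0H^{p+q}A_pA_q,\qquad \sum_{p\geq 1} A_{p-1}/A_p<\infty,\qquad A_p/p!\ \text{is logarithmically convex},
\]
for some $c_0,H\geq1$. Then $\binom pkA_kA_{p-k}\leq A_p$, and $A_p/(pA_{p-1})$ increases to infinity. We put $A_\alpha=A_{|\alpha|}$. The notation $A_p\subset M_p$ means that $A_p\leq cL^pM_p$ for some $c,L>0$. The associated function $\omega(y)=\sup_p\ln(y^p/A_p)$ (see \cite{K}) is non-negative and increasing, grows faster than $\ln y$, and satisfies
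\begin{equation}\label{om}
\omega(y+y')\leq\omega(2y)+\omega(2y'),\qquad 2\omega(y)\leq\omega(Hy)+\ln c_0 .
\end{equation}

The symbol $\dagger$ stands for $(A_p)$ in the Beurling case and for $\{A_p\}$ in the Roumieu case. Unless $h$ and $m$ are explicitly fixed, an estimate containing them is to be read as follows:
\begin{center}
\emph{there is $m>0$ such that for every $h>0$ it holds with some $C$} (Beurling);\\
\emph{there is $h>0$ such that for every $m>0$ it holds with some $C$} (Roumieu).
\end{center}
Thus $h$ and $m$ may be multiplied by fixed constants. By \eqref{om}, polynomials and powers of $e^{\omega(my)}$ are absorbed both by $e^{\omega(my)}$ and by $e^{-\omega(y/h)}$. A family is \emph{bounded} in a class if the constants in the defining estimates can be chosen the same for all its members.

The space $\Sd(\RR^n)$ is defined by $|D^\alpha u(x)|\leq Ch^{|\alpha|}A_\alpha e^{-\omega(|x|/h)}$, and $\DD^\dagger$ consists of its compactly supported elements. The space $\Sd$ is Fr\'echet or $(DFS)$, and is invariant under partial Fourier transforms and linear changes of variables. Hence an operator has its kernel in $\Sd(\RR^{2d})$ if and only if its Weyl symbol lies there. We call such operators \emph{$\dagger$-regularising}. They map $\Sdp$ to $\Sd$, and a family of them is called bounded if the kernels are. We shall use the following fact.
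\begin{equation}\label{sand}
\parbox{0.85\textwidth}{If $S,S'$ run through bounded $\dagger$-regularising families and $T$ through an equicontinuous subset of $\mathcal L(\Sd,L^2)$, then the $STS'$ form a bounded $\dagger$-regularising family.}
\end{equation}
Indeed, the kernel of $STS'$ is $\int K(x,u)\big(TK'(\cdot,y)\big)(u)\,du$, where $K,K'$ are the kernels of $S,S'$.

The next lemma isolates an induction used in \cite{CPP,PP}.

\begin{lemma}\label{rec}
Fix $C_0,h>0$. If $x_p\geq0$ and $x_p\leq C_0\sum_{k=1}^p\binom pkh^kA_kx_{p-k}$ for $p\geq1$, then $x_p\leq C_1x_0(2h)^pA_p$, where $C_1$ does not depend on $h$ or on $(x_p)$.
\end{lemma}

\begin{proof}
Logarithmic convexity gives $\binom pkA_kA_{p-k}\leq pA_{p-1}$ for $0<k<p$. So $y_p=x_p/((2h)^pA_p)$ satisfies $y_p\leq C_0(pA_{p-1}/A_p+2^{-p})\max_{j<p}y_j$. The factor in front of the maximum is at most $1$ for large $p$.
\end{proof}

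Fix $\phi\in\DD^{(A_p)}(\RR^{2d})$ with $0\leq\phi\leq1$, equal to $1$ for $|w|\leq1$ and to $0$ for $|w|\geq3/2$. Put $\phi_l=\phi(2^{-l}\cdot)$ for $l\geq0$ and $\phi_l=0$ for $l<0$. For $l\in\NN$ let
\[
\chi_l=\phi_l-\phi_{l-1},\qquad\tilde\chi_l=\phi_{l+10}-\phi_{l-11},\qquad \Omega_l^k=\{w\,|\,2^{l-k}\leq\jp w\leq2^{l+k}\}.
\]
Then $\sum_l\chi_l=1$, $\mathrm{supp}\,\chi_l\subseteq\Omega_l^1$, $\mathrm{supp}\,\tilde\chi_l\subseteq\Omega_l^{11}$, and $\tilde\chi_l=1$ on $\Omega_l^9$. We also fix $\varphi\in\DD^{(A_p)}(\RR^{2d})$ supported in $|w|\leq1/4$ and a lattice $\Lambda$ with $\sum_{j\in\Lambda}\varphi(\cdot-j)=1$.

\section{Shubin type symbols of infinite order and their weights}\label{s3}

Let $\nu$ be a positive function on $\RR^{2d}$. We use four classes of smooth symbols:
\[
|D^\alpha b(w)|\leq Ch^{|\alpha|}A_\alpha\cdot
\begin{cases}
e^{\omega(m|w|)}&\text{defines }\OO,\\
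\jp w^{-\rho|\alpha|}e^{\omega(m|w|)}&\text{defines }\Gd,\\
\jp w^{-\rho|\alpha|}\nu(w)&\text{defines }\Gamma(\nu),\\
\jp w^{-\rho|\alpha|}e^{-\omega(|w|/h)}&\text{defines }\mathcal N.
\end{cases}
\]
A \emph{weight} is a positive locally Lipschitz function $\nu$ such that
\begin{gather}
|\nabla\ln\nu(w)|\leq C\jp w^{-\rho}\ \text{ a.e.},\qquad \nu(w)^{\pm1}\leq Ce^{\omega(m|w|)},\label{w1}\\
\nu(w')\leq C\nu(w)\exp\omega\big(m|w-w'|(\jp w+\jp{w'})^\rho\big).\label{w2}
\end{gather}
Sums, products and real powers of weights are weights. In a bounded family of symbols the weight may vary, provided that the constants in \eqref{w1} and \eqref{w2} do not.

\begin{definition}
A symbol $a\in\Gd$ is \emph{hypoelliptic} if there is $R_0$ such that, for $|w|\geq R_0$, the matrix $a(w)$ is invertible and
\[
|a(w)^{-1}|\leq Ce^{\omega(m|w|)},\qquad |D^\alpha a(w)|\,|a(w)^{-1}|\leq Ch^{|\alpha|}A_\alpha\jp w^{-\rho|\alpha|},\quad\alpha\in\NN^{2d}.
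\]
We then put $\mu(w)=|a(w)|+\max\{0,1+R_0-|w|\}$. We call $a$ \emph{temperate} if $\mu$ satisfies \eqref{w2}.
\end{definition}

For every hypoelliptic $a$, the function $\mu$ satisfies \eqref{w1}, $a\in\Gamma(\mu)$, and $|a^{-1}|\leq C/\mu$ for $|w|\geq R_0$.

Let $M_p$ be a second sequence which satisfies Komatsu's conditions $(M.1)$--$(M.3)$, with $M_0=M_1=1$, $A_p\subset M_p$ and associated function $M$. Replacing $\omega$ by $M$ in the definitions of $\Gd$ and of hypoellipticity gives the class $\Gs\subseteq\Gd$ and its hypoelliptic symbols. For $d'=1$ these are the definitions of \cite{CPP,PP}. The next lemma shows that temperateness is automatic in a range of parameters which contains the range $A_p\subset M_p^\rho$ of those articles.

\begin{lemma}\label{auto}
Every hypoelliptic symbol of $\Gs$ is temperate in each of the following cases:
\begin{itemize}
\item[$(a)$] $A_p\subset M_p^{2\rho}$;
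\item[$(b)$] $A_p=p!^s$ and $M_p=p!^\sigma$, where $1<s\leq\sigma$ and $2\rho\sigma\geq s-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=\jp w+\jp{w'}$, $u=|w-w'|$ and $\delta=|\ln\mu(w)-\ln\mu(w')|$. We have $\delta\leq2M(mR)+C$, which gives \eqref{w2} if $u\geq R/4$. Let $u\leq R/4$. Integrating along the segment, we also have $\delta\leq C_1uR^{-\rho}$.

In case $(a)$, this bounds $\delta$ when $u\leq R^\rho$. Otherwise $uR^\rho\geq R^{2\rho}$, and we use $2\rho M(y)\leq\omega(Ly^{2\rho})+\ln c$ and \eqref{om}. In case $(b)$, a weighted geometric mean of the two bounds gives
\[
\delta-C\leq(C_1uR^{-\rho})^{1/s}\big(2\sigma(mR)^{1/\sigma}\big)^{1-1/s}\leq C_2m^{(s-1)/(s\sigma)}(uR^\rho)^{1/s},
\]
with $C_2$ independent of $m$. This is \eqref{w2}, since $\omega(y)\asymp y^{1/s}$ for large $y$.
\end{proof}

\begin{remark}
Let $0<\kappa<1$, $\rho=1-\kappa$ and $A_p=M_p=p!^s$. By Cauchy's estimates and Lemma \ref{auto}, $e^{\pm\jp w^\kappa}$ is hypoelliptic and temperate when $s$ is close to $1$. On the other hand, $A_p\subset M_p^\rho$ implies $\ln\mu=o(|w|^\rho)$. Together with the gradient bound in \eqref{w1}, this forces $\ln\mu=o(|w|^{1/2})$.
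\end{remark}

\section{Weyl quantisation. The exact sharp product}\label{s4}

All constructions in this section take bounded families to bounded families, as their proofs show.

\subsection{The algebra $\OO$}

Let $J(x,\xi)=(-\xi,x)$. For Schwartz functions $b,c$ and $0\leq t\leq1$, put
\begin{equation}\label{prod}
b\#_tc(w)=\int e^{iw\zeta}\,b(w+\tfrac t2J\zeta)\,\hat c(\zeta)\frac{d\zeta}{(2\pi)^{2d}}=\int e^{iw\eta}\,\hat b(\eta)\,c(w-\tfrac t2J\eta)\frac{d\eta}{(2\pi)^{2d}}.
\end{equation}
This is the Weyl product with Planck's constant $t$. Thus $b\#_0c=bc$, and $b\#c=b\#_1c$ is the Weyl symbol of $b^wc^w$.

\begin{lemma}\label{basic}
There is $K\geq1$ with the following property. Fix $h,m>0$ with $Khm\leq1$, and let $L\geq1$ and $w_0\in\RR^{2d}$. Put $E(w)=1$ if $|w-w_0|\leq L$, and $E(w)=e^{\omega(mL|w-w_0|)}$ otherwise. If the Schwartz functions $b,c$ satisfy
\begin{equation}\label{hypb}
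|D^\alpha b|,\ |D^\alpha c|\leq(h/L)^{|\alpha|}A_\alpha E,\qquad\alpha\in\NN^{2d},
\end{equation}
then $|D^\alpha(b\#_tc)(w_0)|\leq C_h(Kh/L)^{|\alpha|}A_\alpha$, with $C_h$ independent of $L,m,t,w_0$.

Suppose that, on a ball $|w-w_0|\leq r$ with $r\geq L$, one of $b,c$ satisfies \eqref{hypb} with an additional factor $\varepsilon$. Then the conclusion holds with the additional factor $\varepsilon+e^{-\omega(Lr/(Kh))}$.
\end{lemma}

\begin{proof}
The function $D^\beta b/(c_0(Hh/L)^{|\beta|}A_\beta)$ satisfies \eqref{hypb} with $Hh$ in place of $h$. By the Leibniz rule, it is therefore enough to treat $\alpha=0$. We may assume $w_0=0$.

For $j,k\in\Lambda$ let $b_j=\varphi(\cdot/L-j)b$, $c_k=\varphi(\cdot/L-k)c$ and $n=\max\{|j|,|k|\}$. On both supports $E\leq E_n$, where $E_n=1$ for $n\leq1/2$ and $E_n=e^{\omega(2mnL^2)}$ for $n>1/2$. Integration by parts gives, with $h_1=2\sqrt{2d}\,h$,
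\[
|b_j|,\ |c_k|\leq CE_n,\qquad|\hat b_j(\zeta)|,\ |\hat c_k(\zeta)|\leq C_hE_nL^{2d}e^{-\omega(L|\zeta|/h_1)}.
\]
So the finitely many terms $b_j\#_tc_k(0)$ with $n\leq1/2$ are bounded.

If $n=|j|>1/2$, only $|\zeta|\geq nL$ contributes to the first integral in \eqref{prod}. If $n=|k|>1/2$, only $|\eta|\geq nL$ contributes to the second. Put $h_2=H^3h_1$ and take $K$ so large that $2mh_2\leq1$. By \eqref{om},
\[
|b_j\#_tc_k(0)|\leq C_hE_n^2\int_{|y|\geq nL^2}e^{-\omega(|y|/h_1)}dy\leq C_h'e^{-2\omega(nL^2/h_2)}.
\]
This is summable over $j,k$, uniformly in $L$. For the last statement, the terms with $(n+1/4)L\leq r$ gain the factor $\varepsilon$. The others have $n>1/2$ and $nL\geq r/2$, so their sum is $O(e^{-\omega(Lr/(2h_2))})$.
\end{proof}

For sequences $(b_l)$, $(b'_l)$ bounded in $\OO$, we write $b_l\approx_kb'_l$ if
\[
|D^\alpha(b_l-b'_l)|\leq Ch^{|\alpha|}A_\alpha e^{-\omega(2^l/h)}\quad\text{on }\Omega_l^k,\quad\text{uniformly in }l .
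\]
Finitely many $l$ play no role in this relation. For constant sequences and $k\geq1$ it means that $b-b'\in\Sd$, which we write as $b\equiv b'$.

\begin{proposition}\label{alg}
The product $\#$ extends to an associative product on $\OO$, and
\begin{equation}\label{loc}
b_l\approx_{k+1}b'_l,\quad c_l\approx_{k+1}c'_l\quad\Longrightarrow\quad b_l\#c_l\approx_kb'_l\#c'_l .
\end{equation}
In particular, $\Sd$ is a two-sided ideal of $\OO$. For $b,c\in\OO$, the operator $b^w$ is continuous on $\Sd(\RR^d)$ and on $\Sdp(\RR^d)$, and $b^wc^w=(b\#c)^w$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{basic} with $L=1$, using $\omega(m|w|)\leq\omega(2m|w_0|)+\omega(2m|w-w_0|)$. Say that $b_n\to b$ boundedly if the sequence is bounded in $\OO$ and converges pointwise. It then converges in $C^\infty$, so on each ball $|D^\alpha(b_n-b)|\leq\varepsilon_n(2h)^{|\alpha|}A_\alpha$ with $\varepsilon_n\to0$. By the two parts of the lemma, $b_n\#c_n$ converges boundedly whenever the Schwartz functions $b_n,c_n$ do.

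Since $\phi_nb\to b$ boundedly for each $b\in\OO$, the product extends to $\OO$ with the same estimates. The extension is continuous for bounded convergence, hence associative. The second part of the lemma, with $w_0\in\Omega_l^k$ and $r=2^{l-k-1}$, gives \eqref{loc}.

The operator $b^w:\Sd\to\Sdp$ is defined by pairing $b$ with Wigner functions, and it depends weakly continuously on $b$ under bounded convergence. Fix $u_0\in\Sd$ with $\|u_0\|_{L^2}=1$. For $u\in\Sd$ let $\gamma_u\in\Sd$ be the symbol of $v\mapsto(v,u_0)u$. The identity $b\#\gamma_u=\gamma_{b^wu}$ holds for $b\in\Sd$, and by passing to the limit for $b\in\OO$. It shows that $b^w$ preserves the bounded sets of $\Sd$, hence is continuous, and that $b^wc^w=(b\#c)^w$. The action on $\Sdp$ is obtained by duality.
\end{proof}

\subsection{Symbols with asymptotic expansions}

The \emph{degree} of $\partial=\partial_t^ND_w^\alpha$ is $p=|\alpha|+2N$. For a weight $\nu$, let $\Gt(\nu)$ consist of the smooth functions on $[0,1]\times\RR^{2d}$ such that
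\[
|\partial b(t,w)|\leq Ch^pA_p\jp w^{-\rho p}\nu(w)\quad\text{for all $\partial$, where }p=\deg\partial .
\]
We regard $\Gamma(\nu)$ as a subspace of $\Gt(\nu)$. We write $b(t)=b(t,\cdot)$, and $\Ta b$ denotes the formal series $\sum_jb_j$ with $b_j=\partial_t^jb(0)/j!$. Taylor's formula gives, for all $N\in\NN$,
\begin{equation}\label{tay}
|D^\alpha b_N|+\Big|D^\alpha\Big(b(1)-\sum_{j<N}b_j\Big)\Big|\leq Ch^{|\alpha|+2N}A_{|\alpha|+2N}\jp w^{-\rho(|\alpha|+2N)}\nu .
\end{equation}
Formal series are multiplied by the associative product of \cite{PP},
\[
\Big(\sum b_j\#\sum c_j\Big)_n=\sum_{j+k+|\alpha+\beta|=n}\frac{(-1)^{|\beta|}}{\alpha!\beta!2^{|\alpha+\beta|}}\,\partial_\xi^\alpha D_x^\beta b_j\cdot\partial_\xi^\beta D_x^\alpha c_k .
\]
A series with invertible leading term has a unique inverse, which is computed locally in $w$.

\begin{definition}
A symbol $c\in\OO$ \emph{belongs to $G(\nu)$ and has the expansion $\sum_jb_j$} if $c\equiv b(1)$ for some $b\in\Gt(\nu)$ with $\Ta b=\sum_jb_j$. A family is bounded in $G(\nu)$ if $b$ and $c-b(1)$ can be chosen bounded in $\Gt(\nu)$ and $\Sd$ respectively.
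\end{definition}

We need a Leibniz rule in $t$. From \eqref{prod},
\[
\partial_t(b\#_tc)=\partial_tb\#_tc+b\#_t\partial_tc+\frac i2\sum_{j,k}J_{jk}\,D_jb\#_tD_kc .
\]
So, if $\partial=\partial_t^ND^\alpha$ has degree $p$, then $\partial(b\#_tc)$ is a linear combination of terms $\partial'b\#_t\partial''c$ with $\deg\partial'+\deg\partial''=p$. The only term with $\deg\partial'=0$ is $b\#_t\partial c$. The coefficients of $(1+y)^{|\alpha|}(1+d\,y+y^2)^N$ are dominated by those of $(1+d\,y)^p$. Hence
\begin{equation}\label{leib}
\text{the moduli of the coefficients with $\deg\partial'=k$ have sum at most }d^k\tbinom pk .
\end{equation}

\begin{proposition}\label{comp}
Let $\nu_1,\nu_2$ be weights, $b\in\Gt(\nu_1)$ and $c\in\Gt(\nu_2)$. Then
\[
b\natural c=\sum_l\chi_l\cdot\big((\tilde\chi_lb)\#_t(\tilde\chi_lc)\big)
\]
belongs to $\Gt(\nu_1\nu_2)$, and $(b\natural c)(1)\equiv b(1)\#c(1)$, $\Ta(b\natural c)=\Ta b\#\Ta c$. Consequently $G(\nu_1)\#G(\nu_2)\subseteq G(\nu_1\nu_2)$, and expansions multiply.
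\end{proposition}

\begin{proof}
Let $w_0\in\Omega_l^1$, $L=2^{l\rho}$, and let $E$ be as in Lemma \ref{basic}. On $\Omega_l^{11}$ we have $\nu_i\leq C\nu_i(w_0)E$. For $|w-w_0|>L$ this is \eqref{w2}. For $|w-w_0|\leq L$ it follows from \eqref{w1}, because $w$ and $w_0$ are joined in $\Omega_l^{11}$ by a path of length $O(L)$.

So the lemma applies to suitable multiples of $\partial'(\tilde\chi_lb)$ and $\partial''(\tilde\chi_lc)$. If the degrees are $k$ and $p-k$, it bounds their $\#_t$-product at $w_0$ by $C(h/L)^pA_kA_{p-k}\nu_1(w_0)\nu_2(w_0)$. With \eqref{leib}, this gives $b\natural c\in\Gt(\nu_1\nu_2)$.

At $t=1$, \eqref{loc} gives $(\tilde\chi_lb)\#(\tilde\chi_lc)\approx_1b\#c$, which proves the second claim. The third follows from the Leibniz rule at $t=0$.
\end{proof}

\subsection{Inversion}

The products $\#_t$ are classically defined on the space $C_b^\infty$ of smooth functions with bounded derivatives of all orders. On this space we use Sj\"ostrand's norm $\|b\|_W=\sum_{j\in\Lambda}\|\varphi(D-j)b\|_{L^\infty}$. It satisfies \cite{Sj}
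\begin{equation}\label{sj}
\|b\|_{L^\infty}\leq\|b\|_W\leq C\max_{|\alpha|\leq2d+1}\|D^\alpha b\|_{L^\infty},\qquad\|b\#_tc\|_W\leq C_W\|b\|_W\|c\|_W .
\end{equation}
The constant $C_W$ is independent of $t\in[0,1]$. Indeed, the $\#_t$-product of $\varphi(D-j)b$ and $\varphi(D-k)c$ has spectrum within distance $1/2$ of $j+k$. It is obtained by applying the multiplier $e^{it\eta\cdot J\zeta/2}\phi(\eta-j)\phi(\zeta-k)$ to their tensor product and restricting to the diagonal. The $L^1$ norm of the Fourier transform of this multiplier is independent of $j,k$ and bounded in $t$.

\begin{proposition}\label{inv}
Let $\nu$ be a weight and let $b\in\Gamma(\nu)$ satisfy $|b^{-1}|\leq C/\nu$ on $\RR^{2d}$. Then there is $q\in\Gt(1/\nu)$ such that $q(1)\#b\equiv1\equiv b\#q(1)$ and $\Ta q$ is the formal inverse of $b$. If $b$ satisfies the hypotheses uniformly in a parameter and depends continuously on it in $C^\infty$, then $q$ depends continuously on it in $C^\infty$.
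\end{proposition}

\begin{proof}
Differentiating $bb^{-1}=1$ and applying Lemma \ref{rec} at each point, we get $b^{-1}\in\Gamma(1/\nu)$. Hence $g=1-b^{-1}\natural b\in\Gt(1)$. As $g(0)=0$, we also have $|D^\alpha g|\leq C_\alpha t\jp w^{-2\rho}$.

\emph{Local inverses.} Let $\vartheta\in\DD^{(A_p)}(\RR)$ be equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $L=2^{l\rho}$, put
\[
g_l=\vartheta\big(t/(\varepsilon L^2)\big)\,\tilde\chi_l\,g .
\]
By \eqref{sj} we can fix $\varepsilon>0$ so that $C_W\|g_l(t)\|_W\leq1/2$ for all $l$ and $t$. Moreover $\|\partial g_l\|_W\leq C(h/L)^pA_p$ for $\deg\partial=p$.

Let $u_l$ be the $\#_t$-inverse of $1-g_l$, given by the Neumann series. A derivative of degree $p$ of the $n$-th term has norm $O(n^p2^{-n})$, so $u_l$ is smooth in $(t,w)$. Apply $\partial$ to $(1-g_l)\#_tu_l=1$ and multiply on the left by $u_l$. By \eqref{leib} and \eqref{sj}, the numbers $x_p=\max_{\deg\partial=p}\sup_t\|\partial u_l\|_W$ satisfy
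\[
x_p\leq C\sum_{k=1}^p\tbinom pk(dh/L)^kA_kx_{p-k}.
\]
Lemma \ref{rec} gives $x_p\leq C(2dh/L)^pA_p$, uniformly in $l$. Thus $u=\sum_l\chi_lu_l\in\Gt(1)$. Near $\Omega_l^1$ we have $\Ta g_l=\Ta g$, so $\Ta u$ is the formal inverse of $1-\Ta g$.

\emph{Gluing.} Now let $t=1$. For large $l$ we have $g_l=g$ on $\Omega_l^9$. By \eqref{loc},
\[
u_l\#(1-g)\approx_81\approx_8(1-g)\#u_l .
\]
For $|j|\leq3$ we have $\Omega_l^5\subseteq\Omega_{l+j}^8$, and therefore
\[
u_{l+j}\approx_4u_{l+j}\#(1-g)\#u_l\approx_4u_l .
\]
On $\Omega_l^2$ only these $u_{l+j}$ contribute to $u$. So $u\approx_2u_l$, and $u\#(1-g)\equiv1$.

It follows that $q=u\natural b^{-1}$ satisfies $q(1)\#b\equiv1$ and $\Ta q\#b=1$. The symmetric construction gives $q'$ with $b\#q'(1)\equiv1$, and then $q(1)\equiv q(1)\#b\#q'(1)\equiv q'(1)$. Finally, in the presence of a parameter one $\varepsilon$ serves for all its values, and all the series converge locally uniformly with their derivatives. This gives the continuity.
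\end{proof}

\subsection{Separation of the remainder}

The decomposition of an element of $G(\nu)$ is not unique. The following linear map selects one, independently of $\nu$:
\[
\Pi b=\sum_l\chi_l\,\FF^{-1}\big(\mathbf 1_{\{|\eta|\leq2^{l(1-\rho)}\}}\FF(\tilde\chi_lb)\big).
\]

\begin{lemma}\label{filter}
$\Pi$ maps $\Sd$ into $\mathcal N$, and $\Id-\Pi$ maps $\Gd$ into $\mathcal N$. In particular, $\Sd\cap\Gd=\mathcal N$.
\end{lemma}

\begin{proof}
Put $R=2^l$. For $b\in\Sd$, the derivative $D^\alpha$ of the $l$-th inverse Fourier transform is bounded by $CR^{4d}e^{-\omega(R/h)}R^{|\alpha|}R^{-\rho|\alpha|}$.

For $b\in\Gd$ we have $|\FF(\tilde\chi_lb)(\eta)|\leq CR^{2d}e^{\omega(mR)-\omega(R^\rho|\eta|/h)}$. Only $|\eta|>R^{1-\rho}$ contributes to $b-\Pi b$, so the corresponding bound is
\[
CR^{2d}e^{\omega(mR)}R^{-\rho|\alpha|}\int_{|y|>R}|y|^{|\alpha|}e^{-\omega(|y|/h)}dy .
\]
In both cases we conclude with the inequality $y^pe^{-\omega(y/h)}\leq c_0(Hh)^pA_pe^{-\omega(y/(Hh))}$.
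\end{proof}

\section{Realisations on $L^2(\RR^d)$ and the sector condition}\label{s5}

The \emph{minimal realisation} of $c\in\OO$ is the closure of $c^w|_{\Sd}$ in $L^2$. The \emph{maximal realisation} is the restriction of $c^w$ to $\{v\in L^2\,|\,c^wv\in L^2\}$. By the Calder\'on--Vaillancourt theorem, bounded families in $G(1)$ give bounded families of operators on $L^2$. The next lemma adapts \cite[Proposition 5.4]{PP}.

\begin{lemma}\label{minmax}
If $c\in G(\nu)$, $q\in G(1/\nu)$ and $q\#c\equiv1$, then the minimal and the maximal realisation of $c$ coincide.
\end{lemma}

\begin{proof}
Let $v,c^wv\in L^2$, and put $u=v-q^wc^wv\in\Sd$. The $\phi_n$ are bounded in $\Gamma(1)$, so $\phi_n^wv\in\Sd$ converges weakly to $v$. By Proposition \ref{comp},
\[
c^w\phi_n^wv=(c\#\phi_n\#q)^wc^wv+(c\#\phi_n)^wu
\]
is bounded in $L^2$. The graph of the minimal realisation is weakly closed, so $v$ lies in its domain.
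\end{proof}

For $X=(x_0,\xi_0)$, let $\Phi_X(x)=\pi^{-d/4}e^{ix\xi_0-|x-x_0|^2/2}$. For $v,v'\in\CC^{d'}$,
\[
(b^w\Phi_Xv,\Phi_Xv')=\pi^{-d}\int(b(X+Y)v,v')e^{-|Y|^2}dY .
\]
Suppose that $\nu$ satisfies \eqref{w1} and that $|\nabla b|\leq C\nu\jp w^{-\rho}$. Then $|b(X+Y)-b(X)|\leq Ce^{C|Y|}\nu(X)\jp X^{-\rho}$, and hence
\begin{equation}\label{coh}
(b^w\Phi_Xv,\Phi_Xv')=(b(X)v,v')+O\big(\nu(X)\jp X^{-\rho}|v||v'|\big).
\end{equation}

For the rest of this section, $a$ is a temperate hypoelliptic symbol and $\oA$ is its minimal realisation. By Proposition \ref{comp} and \eqref{tay}, $a^*\#a\in G(\mu^2)$ differs from $a^*a$ by $O(\mu^2\jp w^{-2\rho})$. Expanding the square of the norm and applying \eqref{coh} to $a^*\#a$ and to $a$, we obtain
\begin{equation}\label{quasi}
\|(a^w-a(X))\Phi_Xv\|_{L^2}\leq C\mu(X)\jp X^{-\rho/2}|v| .
\end{equation}

Let $\Sigma_\theta=\{\zeta\neq0\,|\,|\arg\zeta|<\theta\}$, $0<\theta<\pi$. Consider the condition
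\begin{equation}\label{sec}
|(a(w)-\lambda)^{-1}|\leq C(\mu(w)+|\lambda|)^{-1}\quad\text{for all }\lambda\notin\Sigma_\theta\text{ and }|w|\geq R_1,
\end{equation}
for some $R_1$. For scalar $a$, it holds for some $\theta$ if and only if $(I)$ does.

Assume \eqref{sec}. Let $a_0$ be a symbol with $a_0-a\in\DD^\dagger$ such that all eigenvalues of $a_0(w)$ lie in $\Sigma_\theta$, for every $w$. To obtain one, add to $a$ a non-negative scalar function which is large for $|w|\leq R_1$. By compactness, $a_0$ satisfies \eqref{sec} on all of $\RR^{2d}$.

The functions $\mu_\lambda=(\mu+|\lambda|)/(1+|\lambda|)$ are weights, uniformly in $\lambda$. Proposition \ref{inv}, applied to $(a_0-\lambda)/(1+|\lambda|)\in\Gamma(\mu_\lambda)$, gives a bounded family $q_\lambda\in\Gt(1/\mu_\lambda)$, $\lambda\notin\Sigma_\theta$. Put $Q_\lambda=(1+|\lambda|)^{-1}q_\lambda(1)^w$. For any fixed $a_1\equiv a$ we then have
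\begin{equation}\label{par}
Q_\lambda(a_1^w-\lambda)=\Id-S_\lambda,\qquad(a_1^w-\lambda)Q_\lambda=\Id-S'_\lambda,\qquad\lambda\notin\Sigma_\theta,
\end{equation}
with bounded $\dagger$-regularising families $S_\lambda$ and $S'_\lambda$. Note that $\lambda=0$ is included.

The operator $\oA$ is \emph{non-negative} if $(-\infty,0)$ lies in its resolvent set and $\sup_{\lambda>0}\|\lambda(\oA+\lambda)^{-1}\|<\infty$. In that case there is $\theta<\pi$ such that $\lambda(\oA-\lambda)^{-1}$ exists and is uniformly bounded for $0\neq\lambda\notin\Sigma_\theta$. The infimum of such $\theta$ is the \emph{angle} $\theta_A$ of $\oA$.

\begin{proposition}\label{sector}
Let $a$ be a temperate hypoelliptic symbol.
\begin{itemize}
\item[$(i)$] If $\oA$ is non-negative, then \eqref{sec} holds for every $\theta\in(\theta_A,\pi)$. In particular, $(II)$ implies $(I)$.
\item[$(ii)$] If \eqref{sec} holds for some $\theta$, then $\oA$ is the maximal realisation of $a$, and $\oA+K$ is non-negative for all large $K>0$.
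\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ For $\lambda\notin\Sigma_\theta$, the resolvent bound and \eqref{quasi} give
\[
|\lambda||v|\leq C\|(\oA-\lambda)\Phi_Xv\|_{L^2}\leq C|(a(X)-\lambda)v|+C\mu(X)\jp X^{-\rho/2}|v| .
\]
For large $X$ we also have $\mu(X)|v|\leq C|(a(X)-\lambda)v|+C|\lambda||v|$. Combine the two inequalities and absorb the term with $\jp X^{-\rho/2}$.

$(ii)$ The first claim follows from Lemma \ref{minmax}. The symbols of $\lambda Q_\lambda$ are bounded in $\Gamma(1)$, so $\|\lambda Q_\lambda\|\leq C$. Suppose that $\|v_n\|=1$, $\lambda_n\to-\infty$ and $\lambda_n^{-1}(\oA-\lambda_n)v_n\to0$. Testing against $\Sd$ shows that $v_n\to0$ weakly. The $S_\lambda$ form a precompact set of Hilbert--Schmidt operators, so \eqref{par} with $a_1=a$ gives $v_n\to0$ in norm, a contradiction. Thus $|\lambda|\|v\|\leq C\|(\oA-\lambda)v\|$ for large negative $\lambda$. The same holds for the adjoint, which is the maximal realisation of $a^*$, and the second claim follows.
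\end{proof}

\section{Complex powers and the holomorphic functional calculus}\label{s6}

\subsection{Statement of the main result}

Let $a$ be a temperate hypoelliptic symbol such that $\oA$ is non-negative. Fix $\theta\in(\theta_A,\pi)$. By Proposition \ref{sector} we may choose $a_0$ as in Section \ref{s5}.

For $\tau\in\RR$, let $\HH^\tau$ be the space of holomorphic functions on $\Sigma_\theta$ with
\[
\|f\|_\tau=\sup_{\zeta\in\Sigma_\theta}|\zeta|^{-\tau}|f(\zeta)|<\infty .
\]
Let $\HH$ be the algebra of holomorphic functions on $\Sigma_\theta$ with $|f|\leq C(|\zeta|^k+|\zeta|^{-k})$ for some $k\in\NN$. Multiplication by $(1+\zeta)^{-4k}\sum_{j\geq2k}\binom{4k}j\zeta^j$ and by its complement to $1$ splits such an $f$ boundedly into an element of $\HH^k$ and an element of $\HH^{-k}$.

We recall some facts from \cite[Chapters 2 and 3]{Ha}. The space $L^2$ is the direct sum of $\ker\oA$ and the closure of the range of $\oA$. Let $P$ be the corresponding projection onto $\ker\oA$. Then $B=\oA+P$ is non-negative of angle $\theta_A$ and injective, and it has dense domain and range. For $f\in\HH$ one defines
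\[
f(B)=\psi(B)^{-1}(\psi f)(B),\qquad\psi(\zeta)=\zeta^k(1+\zeta)^{-2k},\quad k\text{ large},
\]
where $(\psi f)(B)$ is the Dunford integral. One has $f(B)g(B)\subseteq(fg)(B)$ and $f(B)+g(B)\subseteq(f+g)(B)$. We put
\[
f(\oA)=f(B)(\Id-P)=f(B)-f(1)P .
\]
This is the usual definition if $\oA$ is injective; in general $f(\oA)$ is set to zero on $\ker\oA$. For $f(\zeta)=\zeta^z$ with $\mathrm{Re}\,z>0$, it always gives the Balakrishnan power $\oA^z$ used in \cite{PP}.

Let $\sum_jq_j^{(\lambda)}$ be the formal inverse of $a_0-\lambda$. We define the formal series $f^\#=\sum_jf_j$ by
\[
f_j(w)=\frac i{2\pi}\oint f(\lambda)q_j^{(\lambda)}(w)\,d\lambda,
\]
where the contour encircles the spectrum of the matrix $a_0(w)$ in $\Sigma_\theta$.

\begin{theorem}\label{main}
Let $a\in\Gd$ be a temperate hypoelliptic symbol such that $\oA$ is non-negative, and let $\theta\in(\theta_A,\pi)$. There are symbols $a^{[f]}\in\Gd$ and $\dagger$-regularising operators $S^{[f]}$, depending linearly on $f\in\HH$, such that the following hold.
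\begin{itemize}
\item[$(i)$] $(fg)^\#=f^\#\#g^\#$, $1^\#=1$, $\zeta^\#=a_0$ and $f_0(w)=f(a_0(w))$.
\item[$(ii)$] $D(f(\oA))=\{v\in L^2\,|\,(a^{[f]})^wv\in L^2\}$, and on this domain
\[
f(\oA)=(a^{[f]})^w+S^{[f]} .
\]
\item[$(iii)$] Let $\tau$ range over a bounded subset of $\RR$ and $f$ over the unit ball of $\HH^\tau$. Then the $S^{[f]}$ form a bounded $\dagger$-regularising family, and
\[
|D^\alpha f_N(w)|+\Big|D^\alpha\Big(a^{[f]}-\sum_{j<N}f_j\Big)(w)\Big|\leq C\,\frac{h^{|\alpha|+2N}A_{|\alpha|+2N}\,\mu(w)^\tau}{\jp w^{\rho(|\alpha|+2N)}}
\]
uniformly in $\tau$, $f$, $w\in\RR^{2d}$, $\alpha\in\NN^{2d}$ and $N\geq0$.
\item[$(iv)$] $\|f(\oA)\|_{\mathcal L(L^2)}\leq C\sup_{\Sigma_\theta}|f|$ for all bounded holomorphic $f$ on $\Sigma_\theta$.
\item[$(v)$] For $z\in\CC$ and $f(\zeta)=\zeta^z$ write $a^{[z]}$ and $S^{[z]}$; here $\|f\|_{\mathrm{Re}\,z}=e^{\theta|\mathrm{Im}\,z|}$. The symbol $a^{[z]}$ is hypoelliptic, and
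\[
\oA^z=\overline{(a^{[z]})^w|_{\Sd}}+S^{[z]} .
\]
The maps $z\mapsto a^{[z]}\in\Gd$ and $z\mapsto S^{[z]}\in\mathcal L_b(\Sdp,\Sd)$ are entire.
\item[$(vi)$] If $\rho=1$, one can take $S^{[f]}=0$ for all $f$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{auto}, the theorem applies to every hypoelliptic symbol considered in \cite{PP} which satisfies $(II)$. The closure $\oA$ is the same as there, because $\Sd$ is dense in the Gelfand--Shilov space defined by $M_p$. By $(iii)$, the symbols $a^{[f]}$ then belong to $\Gs$.
\end{remark}

\begin{remark}
The exponent $\theta$ in the bound $e^{\theta|\mathrm{Im}\,z|}$ cannot be smaller than $\theta_A$. Indeed, by a theorem of Pr\"uss and Sohr \cite{PS}, the estimate $\|B^{iy}\|\leq Ce^{\theta|y|}$, $y\in\RR$, with $\theta<\pi$, implies that $B$ has angle at most $\theta$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

The proof has four parts. By a Neumann series, $a_0$ satisfies \eqref{sec} on $\RR^{2d}$ with some $\theta'\in(\theta_A,\theta)$ in place of $\theta$. We use \eqref{par} for $\lambda\notin\Sigma_{\theta'}$.

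\subsubsection{The resolvent, uniformly down to $\lambda=0$}

Apply \eqref{par} with $a_1=a$ and $\lambda=0$. It gives $v=S_0v$ on $\ker\oA$ and $v=(S'_0)^*v$ on $\ker\oA^*$. So both kernels are finite dimensional subspaces of $\Sd$, and $P$ is $\dagger$-regularising. Let $c_P$ be its symbol. From now on we use \eqref{par} with $a_1=a+c_P$, the symbol of $B$.

We claim that $B$ is an isomorphism of $\Sd$. Let $F$ be the orthogonal complement of $(\Id-S_0')L^2$; it is finite dimensional. Then
\[
B\Sd\supseteq(\Id-S_0')\Sd=\Sd\cap F^\perp .
\]
Since $\Sd$ is a core for $B$ and $B$ has dense range, $B\Sd$ is dense in $L^2$. So its orthogonal projection to $F$ is all of $F$, and therefore $B\Sd=\Sd$. As $B$ is injective, the open mapping theorem proves the claim.

The operators $(1+|\lambda|)(B-\lambda)^{-1}$, $\lambda\notin\Sigma_{\theta'}$, are equicontinuous from $\Sd$ to $L^2$. For $|\lambda|\geq1$ this is the resolvent bound. For $|\lambda|\leq1$ it follows from $(B-\lambda)^{-1}u=B(B-\lambda)^{-1}B^{-1}u$, $u\in\Sd$. By \eqref{par},
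\[
(B-\lambda)^{-1}=Q_\lambda+Q_\lambda S'_\lambda+S_\lambda(B-\lambda)^{-1}S'_\lambda\quad\text{on }\Sd .
\]
Proposition \ref{alg} and \eqref{sand} now show that the Weyl symbol $r_\lambda$ of $(B-\lambda)^{-1}$ satisfies
\begin{equation}\label{res}
(1+|\lambda|)r_\lambda-q_\lambda(1)\ \text{ is bounded in }\Sd,\qquad\lambda\notin\Sigma_{\theta'} .
\end{equation}
For $\lambda\neq0$ the resolvent is norm continuous and $r_\lambda$ is bounded in $\OO$, so $r_\lambda$ is continuous in $\lambda$ with values in $C^\infty$.

\subsubsection{Part $(i)$ and the exact symbol of $f(B)$}

Near a given $w$, one contour serves in the definition of $f^\#$ for all points. The series $q^{(\lambda)}=\sum_jq_j^{(\lambda)}$ satisfy the resolvent identity, so the usual Riesz--Dunford computation gives $(fg)^\#=f^\#\#g^\#$. Each $q_j^{(\lambda)}$ is a sum of products of $(a_0-\lambda)^{-1}$ and derivatives of $a_0$. It is therefore rational in $\lambda$ and $O(1/|\lambda|)$ at infinity, together with its derivatives in $w$. The identity $\lambda q^{(\lambda)}=a_0\#q^{(\lambda)}-1$ then gives $1^\#=1$ and $\zeta^\#=a_0$. This proves $(i)$.

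Let $1/4\leq\beta\leq3/4$ and $\|g\|_{-\beta}\leq1$. Put
\[
c_g=\frac i{2\pi}\int_{\partial\Sigma_{\theta'}}g(\lambda)r_\lambda\,d\lambda .
\]
We have $\int_0^\infty y^{-\beta}(\mu+y)^{-1}dy=\pi\mu^{-\beta}/\sin\pi\beta$. Integrate $q_\lambda$ and the difference in \eqref{res} separately. This shows that the $c_g$ are bounded in $G(\mu^{-\beta})$. Deforming the contour in each coefficient shows that $c_g$ has the expansion $g^\#$.

Since $\psi(B)$ maps $\Sd$ onto itself, $\Sd\subseteq D(f(B))$ for every $f\in\HH$. The functions $\psi_n(\zeta)=n^2\zeta(n+\zeta)^{-1}(1+n\zeta)^{-1}$ tend to $1$ boundedly on $\Sigma_\theta$, and $\psi_n(B)\to\Id$ strongly because $B$ has dense domain and range. For $u\in\Sd$ we thus have $(\psi_ng)(B)u\to g(B)u$. By dominated convergence, the Dunford integral for $(\psi_ng)(B)u$ tends to $c_g^wu$. Hence $g(B)=c_g^w$ on $\Sd$.

Now let $\|f\|_\tau\leq1$. Choose $k\in\ZZ$ with $\beta=(k-\tau)/2\in[1/4,3/4]$, and write
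\[
f=\zeta^kg_1g_2,\qquad g_1=\zeta^{-\beta},\quad g_2=\zeta^{\beta-k}f,\qquad\|g_i\|_{-\beta}\leq1 .
\]
The symbol $a_1\in G(\mu)$ has the expansion $\zeta^\#$, and its inverse $r_0\in G(1/\mu)$ has the expansion $(\zeta^{-1})^\#$. By Proposition \ref{comp} and $(i)$, $f(B)=c_f^w$ on $\Sd$, where
\begin{equation}\label{cf}
c_f=a_1^{\#k}\#c_{g_1}\#c_{g_2}\ \text{ is bounded in }G(\mu^\tau)\text{ and has the expansion }f^\# .
\end{equation}
The bounds are uniform for $\tau$ in a bounded set. An operator determines its Weyl symbol, so $f\mapsto c_f$ extends to an algebra homomorphism $\HH\to\OO$ with $f(B)=c_f^w$ on $\Sd$.

\subsubsection{Parts $(ii)$--$(v)$}

Define
\[
a^{[f]}=\Pi c_f,\qquad S^{[f]}=(c_f-\Pi c_f)^w-f(1)P .
\]
For $\|f\|_\tau\leq1$, write $c_f=b(1)+\gamma$ with $b\in\Gt(\mu^\tau)$, $\Ta b=f^\#$ and $\gamma\in\Sd$, as in \eqref{cf}. By Lemma \ref{filter},
\[
a^{[f]}-b(1)=\Pi\gamma-(\Id-\Pi)b(1)
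\]
is bounded in $\mathcal N$. So the $S^{[f]}$ form a bounded $\dagger$-regularising family. By \eqref{om} and \eqref{w1}, the factor $e^{-\omega(|w|/h)}$ in the definition of $\mathcal N$ may be replaced by $h^{2N}A_{2N}\jp w^{-2N}\mu^\tau$, uniformly in $N$. Together with \eqref{tay}, this proves $(iii)$.

Let $v,y\in L^2$. By definition, $v\in D(f(B))$ and $f(B)v=y$ if and only if $(\psi f)(B)v=\psi(B)y$. By density, these two bounded operators agree on $L^2$ with $c_\psi^wc_f^w$ and $c_\psi^w$. The operator $c_\psi^w$ has the inverse $c_{1/\psi}^w$ on $\Sdp$, so the condition is equivalent to $c_f^wv=y$. Thus $f(B)$ is the maximal realisation of $c_f$, which proves $(ii)$. Part $(iv)$ follows from $(ii)$ and from $(iii)$ with $\tau=0$.

By $(iii)$, $|a_0^{-z}|\leq C\mu^{-\mathrm{Re}\,z}$ and $|a^{[z]}-a_0^z|\leq C\mu^{\mathrm{Re}\,z}\jp w^{-2\rho}$. Hence $|(a^{[z]})^{-1}|\leq C\mu^{-\mathrm{Re}\,z}$ for large $w$, and $a^{[z]}$ is hypoelliptic. Since $c_{\zeta^{-z}}\#c_{\zeta^z}=1$, Lemma \ref{minmax} shows that $\Sd$ is a core for $\oA^z$. Finally, for $|\mathrm{Re}\,z|<k$ the map $z\mapsto\zeta^z$ is holomorphic with values in the Banach space $\HH^k+\HH^{-k}$. On this space the linear maps $f\mapsto a^{[f]}$ and $f\mapsto S^{[f]}$ are bounded, by $(iii)$. This proves $(v)$.

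\subsubsection{Part $(vi)$}

Let $\rho=1$. For $v\in\RR^{2d}$ with $|v|\leq1$, put $V=(w\cdot Jv)\,v\cdot\nabla$. Up to a constant, $V$ is the $\#$-commutator with $(w\cdot Jv)^2$, so it is a derivation of $\OO$. Also $V^k=(w\cdot Jv)^k(v\cdot\nabla)^k$. We claim that, with the usual convention for $h$,
\begin{equation}\label{crit}
b\in\Gd\quad\Longleftrightarrow\quad\{V^kb/(h^kA_k)\,|\,k\in\NN,\ |v|\leq1\}\text{ is bounded in }\OO .
\end{equation}
The implication to the right follows from the Leibniz rule and $|D^\beta(w\cdot Jv)^k|\leq2^k|\beta|!\jp w^{k-|\beta|}$. The same computation shows that the family is bounded in $\Gamma(\nu)$ if $b\in\Gamma(\nu)$.

Conversely, fix $w$ with $|w|\geq1$. The unit ball contains a ball of radius $1/4$ on which $|w\cdot Jv|\geq|w|/2$. On it, the polynomial $v\mapsto(v\cdot\nabla)^kb(w)$ is bounded by $C(2h/|w|)^kA_ke^{\omega(m|w|)}$. The coefficients of a polynomial of degree $k$ are at most $K^k$ times its supremum on such a ball, where $K=K(d)$. Here the coefficients are $k!\,\partial^\alpha b(w)/\alpha!$ with $|\alpha|=k$, which proves \eqref{crit}. It follows from \eqref{crit} that $\Gd$ is a subalgebra of $\OO$.

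Next we show that, uniformly for bounded families,
\begin{equation}\label{spinv}
c\in\Gamma(\nu),\quad r\in G(1/\nu),\quad r\#c=c\#r=1\quad\Longrightarrow\quad r\in\Gd .
\end{equation}
Let $Z=D^\alpha V^k$ have order $p=|\alpha|+k$. Proposition \ref{comp} and \eqref{sj} give $\|r\#Zc\|_W\leq Ch^pA_p$. Apply $Z$ to $c\#r=1$ and multiply by $r$ on the left and by $c$ on the right. This expresses $Zr\#c$ as a combination of terms $(r\#Z'c)\#(Z''r\#c)$, where $Z'$ has order $j\geq1$ and $Z''$ has order $p-j$. For each $j$, the moduli of the coefficients add up to $\binom pj$. By induction $Zr\#c\in C_b^\infty$, and Lemma \ref{rec} gives $\|Zr\#c\|_W\leq Ch^pA_p$. Since
\[
D^\alpha(V^kr\#c)=\sum_{\beta\leq\alpha}\tbinom\alpha\beta(D^\beta V^kr\#c)\#(r\#D^{\alpha-\beta}c),
\]
the symbols $(V^kr\#c)/(h^kA_k)$ are bounded in $\OO$. Multiplying by $r$ on the right and using \eqref{crit}, we obtain \eqref{spinv}.

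We now deal with the projection $P$. Let $E$ be the orthogonal projection onto the Hermite functions of degree at most $n$, with $n$ so large that $PEP$ is injective on $\ker\oA$. Put $P'=EPE$. The symbols of $P'$ and $P'PP'$ are polynomials times $e^{-|w|^2}$, so they lie in $\Gamma(\mu)$.

Suppose that $(\oA+P')u=0$. Applying $P$ gives $PEu=0$. Then $\oA u=0$, so $u=Pu$ and $PEPu=0$, whence $u=0$. On $\Sd$ we thus have $\oA+P'=B(\Id+T)$, where $T=B^{-1}(P'-P)$ is $\dagger$-regularising and $\Id+T$ is injective. By the Fredholm alternative and \eqref{sand}, $(\Id+T)^{-1}-\Id=-T+T(\Id+T)^{-1}T$ is $\dagger$-regularising. So the symbol of $(\oA+P')^{-1}$ lies in $G(1/\mu)$, and by \eqref{spinv} in $\Gd$. From
\[
P=(\oA+P')^{-1}P'PP'(\oA+P')^{-1}
\]
and Lemma \ref{filter} we get $c_P\in\mathcal N$. Hence $a_1\in\Gamma(\mu)$.

Now \eqref{res} and \eqref{spinv} show that $(1+|\lambda|)r_\lambda$ is bounded in $\Gd$. So are the $c_g$, and by \eqref{cf} the $c_f$. By Lemma \ref{filter}, the symbols of the $S^{[f]}$ are bounded in $\mathcal N$. They can therefore be added to $a^{[f]}$ without affecting $(ii)$--$(v)$. This completes the proof of Theorem \ref{main}. \qed

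\section{Optimality of the range and of the remainder}\label{s7}

In this section the symbols are scalar and $A_p=p!^s$ with $s>1$. Both results hold in the Beurling and in the Roumieu case. We put $R_n=4^n$, where $n\geq n_0$ and $n_0$ is large, and $\mathbf e$ is the first coordinate vector of $\RR^{2d}$.

\subsection{The range of parameters}

Let $M_p=p!^\sigma$ with $\sigma\geq s$. By Lemma \ref{auto}, Theorem \ref{main} covers all hypoelliptic symbols of $\Gs$ with non-negative $\oA$ as soon as $2\rho\sigma\geq s-1$. This condition is also necessary.

\begin{theorem}\label{range}
Let $2\rho\sigma<s-1$. There is a positive hypoelliptic symbol $a$ of $\Gs$ such that $\oA$ is self-adjoint and $\oA\geq\Id$, but $\oA^{1/2}|_{\Sd}$ is not of the form $b^w+S$ with $b\in\Gd$ hypoelliptic and $S$ compact on $L^2$.
\end{theorem}

\begin{proof}
Choose $\kappa$ with $2\rho/(s-1)<\kappa<1/\sigma$; then $\kappa+2\rho<s\kappa<1$. Choose $s_0\in(1,s)$ with $s_0-1\leq2\rho\sigma$, and take $\phi$ of class $(p!^{s_0})$. Put $w_n=R_n\mathbf e$, $L_n=R_n^{\kappa+\rho}=o(R_n)$ and
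\[
a'(w)=\exp\sum_nR_n^\kappa\,\phi\big((w-w_n)/L_n\big).
\]
For $\alpha\neq0$ we have $|D^\alpha\ln a'|\leq Ch^{|\alpha|}|\alpha|!^{s_0}\jp w^{-\rho|\alpha|}$. Differentiate $\nabla a'=a'\nabla\ln a'$ and apply Lemma \ref{rec}. This shows that $a'$ is hypoelliptic for the pair of sequences $p!^{s_0}$, $p!^\sigma$. For this pair it is temperate, by Lemma \ref{auto}. Hence it satisfies \eqref{quasi}, and by Proposition \ref{sector} $(ii)$ the operator $(a')^w$ is essentially self-adjoint and bounded below.

We now couple two points on opposite sides of each peak of $a'$. Let $X_n^\pm=w_n\pm2L_n\mathbf e$ and $\Phi_n^\pm=\Phi_{X_n^\pm}$. The operator $v\mapsto(v,\Phi_n^+)\Phi_n^-+(v,\Phi_n^-)\Phi_n^+$ has the symbol
\[
g_n(w)=2^{d+1}e^{-u^2}\cos(4L_nw\cdot J\mathbf e+\mathrm{const}),\qquad u=|w-w_n| .
\]
For $|\alpha|=k$ we have $|D^\alpha g_n|\leq C^{k+1}(L_n^k+k!)e^{-u^2/2}$. Put $\kappa'=\max\{(\kappa+2\rho)/s,\ \rho/(s-1)\}$, so that $\kappa'<\kappa$. For every fixed $h>0$,
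\[
\frac{\jp w^{\rho k}|D^\alpha g_n(w)|}{h^kk!^s}\leq C\exp\big(C_h(R_n+u)^{\kappa'}-u^2/2\big)\leq C'_h\,a'(w)\exp(C_hR_n^{\kappa'}-R_n^\kappa).
\]
The last step uses that $\ln a'(w)+u^2/4\geq R_n^\kappa$ for all $w$. Hence $g=\sum_ng_n\in\Gamma(a')$. The function $g$ is bounded. The operator $g^w$ is bounded too, by Schur's test for the Gram matrix of the $\Phi_n^\pm$. So for large $K$ the symbol $a=a'+g+K-1$ is positive and hypoelliptic, $\oA$ is self-adjoint, and $\oA\geq\Id$.

Fix $Y\in\RR^{2d}$. Let $X=X_n^++Y$ and $\gamma=(\Phi_X,\Phi_n^+)$, so that $|\gamma|^2=e^{-|Y|^2/2}$. Write
\[
\Phi_X=v_{-1}+v_0+v_1,\qquad v_{\pm1}=\tfrac\gamma2(\Phi_n^+\pm\Phi_n^-),\quad v_0=\Phi_X-\gamma\Phi_n^+ .
\]
For large $n$ we have $a'=1$ at $X$ and at $X_n^\pm$. By \eqref{quasi} for $a'$ and the definition of $g$, we get $(\oA-K-j)v_j\to0$ as $n\to\infty$. The spectral theorem gives $(\oA^{1/2}-\sqrt{K+j})v_j\to0$. Therefore
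\[
(\oA^{1/2}\Phi_X,\Phi_X)\to\sqrt K+e^{-|Y|^2/2}\Big(\tfrac12\sqrt{K+1}+\tfrac12\sqrt{K-1}-\sqrt K\Big),
\]
and this limit depends on $Y$. If $\oA^{1/2}=b^w+S$ as in the statement, then \eqref{coh} and \eqref{w1} show that the left side equals $b(X_n^+)(1+o(1))+o(1)$. Its limit is then independent of $Y$, a contradiction.
\end{proof}

\subsection{The class of the remainder}

\begin{theorem}\label{remainder}
Let $\rho<1$ and $1<s'<s$. There is a hypoelliptic $a\in\Gamma(1)$ with $|a|\geq1$ such that $\oA$ is bounded and non-negative, but the Weyl symbol of $\oA^2$ does not belong to $\Gd+\mathcal S^{\{p!^{s'}\}}(\RR^{2d})$.
\end{theorem}

\begin{proof}
Choose $s_1\in(s',s)$ with $s/s_1<1+\rho(1-\rho)$. Let $\chi\in\DD^{(p!^{s'})}$ be a non-zero even function supported in the unit ball, with $\chi\geq0$ and $\hat\chi\geq0$; a convolution square will do. Put
\[
\varepsilon_n=\exp(-R_n^{1/s_1}),\qquad\eta_n=R_n\mathbf e,\qquad\zeta_n=R_n^{1-\rho}\mathbf e,\qquad w_n=-J\eta_n/2,
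\]
and define $b$ and $c=\sum_nc_n$ by
\[
b(w)=\chi(w)\sum_n\varepsilon_ne^{i(\eta_n-\zeta_n)w},\qquad\hat c_n(\zeta)=\varepsilon_ne^{-i\zeta w_n}\chi(\zeta-\zeta_n).
\]
Since $s_1<s$, we have $b\in\DD^{(p!^s)}\subseteq\Gamma(1)$. With $u=|w-w_n|$,
\[
|D^\alpha c_n(w)|\leq C\varepsilon_n(CR_n^{1-\rho})^{|\alpha|}e^{-u^{1/s'}},\qquad R_n^{1-\rho}\jp w^\rho\leq R_n+u .
\]
So $\jp w^{\rho|\alpha|}|D^\alpha c_n|/(h^{|\alpha|}|\alpha|!^s)\leq C\varepsilon_n\exp(C_h(R_n+u)^{1/s}-u^{1/s'})$ for every fixed $h$. This is summable in $n$, uniformly in $w$, and thus $c\in\Gamma(1)$.

For large $K$, both symbols $a_\pm=K+b\pm c$ are hypoelliptic, satisfy $|a_\pm|\geq1$ and define bounded non-negative operators. Suppose that both $a_\pm\#a_\pm$ lie in $\Gd+\mathcal S^{\{p!^{s'}\}}$. Subtracting, we find that so does $b\#c+c\#b$.

By \eqref{prod}, $b\#c_n$ and $c_n\#b$ are supported in the balls of radius $3/2$ about $-J\zeta_n/2$ and $J\zeta_n/2$ respectively. All these balls are disjoint, and $\jp w\asymp R_n^{1-\rho}$ on the $n$-th pair. Integrating by parts $k$ times, we obtain
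\[
|\FF(b\#c_n)(\eta_n)|\leq C^{k+1}e^{CR_n^{1/s}}R_n^{-k}\big(k^{sk}R_n^{-\rho(1-\rho)k}+k^{s'k}\big).
\]
For $k=\lceil R_n^{1/s_1}\rceil$, the right side is at most $(CR_n^{-\delta})^k$ with some $\delta>0$.

On the other hand, the choice of $w_n$ cancels the phase in
\[
\FF(b\#c_n)(\eta_n)=\int e^{i\eta_n\cdot J\zeta/2}\,\hat b(\eta_n-\zeta)\hat c_n(\zeta)\frac{d\zeta}{(2\pi)^{2d}}=\varepsilon_n\int\hat b(\eta_n-\zeta)\chi(\zeta-\zeta_n)\frac{d\zeta}{(2\pi)^{2d}} .
\]
All terms of $\hat b$ are non-negative. Keeping only the $n$-th one, we see that this is at least $(2\pi)^{-2d}\varepsilon_n^2\int\hat\chi\chi\geq C^{-1}e^{-2k}$. For large $n$ the two bounds contradict each other. Hence one of $a_\pm$ has the required property.
\end{proof}

\end{document}
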